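\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Se}{S_{\mathrm{edge}}}
\newcommand{\HJ}{W_{\mathrm{HJ}}}
\newcommand{\EL}{\mathrm{dgMap}^0_I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\fp}{\mathfrak{p}}

\title{Holography in the BV-BFV setting for open gauge algebras}
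\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mnev, Schiavina and Wernli obtained the gauged Wess--Zumino--Witten functional, and its analogue for BF theory, by integrating the BV-BFV difference along an AKSZ collar. We determine when this works for a general theory in codimension one, off shell and without assuming that the gauge algebra closes. As a formal series in the gauge parameter, the integral descends to a functional of edge fields if and only if the iterated commutators of the anomaly lie in the ideal generated by the anomaly. That functional is then the unique counterterm. Every theory meets the condition after a contractible pair of ghosts is added, while without the pair there is a theory that violates it for every polarising functional. For AKSZ theories in any dimension we obtain actual local functionals in place of formal series. For the Poisson sigma model the result is topological mechanics on the symplectic groupoid.
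\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The field of Wess--Zumino--Witten theory records the gauge transformations under which the Chern--Simons action fails to be invariant at a boundary. Mnev, Schiavina and Wernli \cite{MSW} derived this fact from the infinitesimal data of the BV-BFV formalism \cite{CMR}. They attach to the boundary $\Sigma$ a collar $\Sigma\times I$ carrying an AKSZ theory \cite{AKSZ} and impose only the evolution equations along $I$. They then transgress a cocycle $\D_f$, the \emph{BV-BFV difference}, which depends on a \emph{polarising functional} $f$. For suitable $f$, their main theorem \cite[Section 2.3]{MSW} reads
\begin{equation}\label{eq:MSW}
 [\T\D_f]_{\EL}=\cI^*S_{gWZ(W)},
\end{equation}
and they prove a similar formula for three-dimensional BF theory. The left-hand side depends on a whole path of gauge parameters, whereas the right-hand side involves a single \emph{edge field} on $\Sigma$. The identity holds off shell, since the constraints are never imposed.

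It is suggested in \cite[Section 2.7]{MSW} that this transgression produces, in greater generality, the unique boundary functional cancelling the gauge anomaly. General relativity and the Poisson sigma model are left there for later study. In both, the boundary gauge algebra is \emph{open}: it closes only modulo the constraints. There is then no gauge group in which to take the holonomy of a path, and this holonomy is what defines $\cI$ in \eqref{eq:MSW}.

The closest later work is by Cattaneo, Mnev and Wernli \cite{CMW1,CMW2}. They study the collar integral as a Hamilton--Jacobi action. They prove that it generates the evolution relation and is invariant under infinitesimal gauge transformations of the multipliers, allowing structure functions \cite[Section 4]{CMW1}. Their field-theoretic examples of reduction to edge fields are of Chern--Simons, BF and Yang--Mills type, and all have gauge groups. Cui and Zhu \cite{CuZ} reduce the Poisson sigma model to its boundary when the target is symplectic.

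The integral formula for an anomaly counterterm is due to Wess and Zumino \cite{WZ}; see \cite{GP} for closed algebras with structure functions. For open algebras, Gomis, Kamimura, Pons and Zamora \cite{GKPZ} complete that formula by terms containing antifields. We ask instead when the classical term alone cancels the anomaly off shell and accounts for all the dependence on the path.

\subsection*{Summary of Results}
Let $\Delta(\lambda)$ be the part of $\D_f$ linear in the gauge parameter $\lambda$. We call it the anomaly. The following statements hold for formal series in $\lambda$ with local coefficients.
\begin{enumerate}
\item The analogue of \eqref{eq:MSW} holds if and only if the anomaly admits a counterterm, and if and only if the anomalies of all iterated commutators of gauge transformations lie in the ideal generated by $\Delta$. The counterterm is then unique up to a redefinition of the edge field (Theorem \ref{thm:criterion}).
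\item \emph{Every} theory satisfies the analogue of \eqref{eq:MSW} after the addition of a contractible pair of ghosts (Theorem \ref{thm:stable}).
\item The addition cannot be dispensed with: there is a theory for which \emph{no} polarising functional works (Theorem \ref{thm:no}). General relativity in the metric polarisation also fails the criterion (Proposition \ref{prop:GR}).
\item In a polarised theory no new ghosts are needed if the momenta are prescribed at the far end of the collar. If the constraints are affine in the momenta, this boundary condition is not needed either (Theorem \ref{thm:HJ}).
\end{enumerate}
For AKSZ theories of any dimension $n+1\geq2$, statement (4) holds for actual fields and actual local functionals (Theorem \ref{thm:AKSZ}). This includes the Courant sigma models. For the Poisson sigma model with a Hausdorff symplectic groupoid we give a global closed formula (Theorem \ref{thm:PSM}).

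\subsection*{Outlook and limits of this work}
We make no claim of convergence outside the AKSZ class. For AKSZ theories the edge fields are constructed chart by chart on the space of paths, and for open algebras we do not claim that they form a groupoid. Strata of higher codimension and quantisation are not treated.

\section{Framework}

\subsection{Boundary data and the anomaly}
Let $\Sigma$ be a closed oriented manifold, possibly a point. By a \emph{theory} we mean the codimension-one data $(\cF,\alpha,S,Q)$ of a strict BV-BFV theory \cite{CMR,MSW}. Thus $\cF$ is the space of sections of a $\mathbb Z$-graded vector bundle of finite rank, with parity given by the degree. The local one-form $\alpha$ has degree zero, $\delta\alpha$ is weakly symplectic, and $Q$ is a cohomological vector field with Hamiltonian $S$. The fields of degree zero may be confined to an open subset of the fibres.

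An operator is \emph{local} if it is a smooth function of a finite jet of its arguments, polynomial in the fields of nonzero degree. A local functional is the integral of a local density. A \emph{polarising functional} is a local functional $f$ of degree zero, and the associated difference is
\[
 \D_f=S-\iota_Q(\alpha+\delta f).
\]
The descent equations of \cite[Section 1.2]{MSW} give $Q\D_f=0$.

Write $x$, $c$, $b$ for the fields of degree $0$, $1$, $-1$. Let $\g$ be the space of sections of the degree-one bundle, regarded as ordinary gauge parameters. It need not be a Lie algebra. Setting all fields of negative degree to zero, we have
\[
 Qx=\rho_x(c),\qquad Qb=\cC(x),\qquad \D_f=\Delta_x(c),
\]
with $\rho$ and $\Delta$ linear in $c$. These are the gauge transformations, the constraints and the \emph{anomaly}.

\begin{remark}\label{rem:anomaly}
Suppose that the bulk component of the difference is the classical Lagrangian, up to terms at least quadratic in the fields of negative degree. Then the descent equations show that a gauge transformation with boundary parameter $\varepsilon$ changes the classical action by $\Delta(\varepsilon)$. This explains the name.
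\end{remark}

Introduce an auxiliary real variable $z$ and the vector fields
\[
 Y(\lambda)=\rho(\lambda)+\Delta(\lambda)\,\partial_z,\qquad \lambda\in\g .
\]
Parameters are held fixed when these act on functions of $x$. Define $\rho(\lambda_1,\dots,\lambda_r)$ and the \emph{higher anomalies} $\Delta(\lambda_1,\dots,\lambda_r)$ by
\[
 [Y(\lambda_1),[Y(\lambda_2),\dots,Y(\lambda_r)]\dots]
 =\rho(\lambda_1,\dots,\lambda_r)+\Delta(\lambda_1,\dots,\lambda_r)\,\partial_z .
\]

\begin{definition}\label{def:inv}
The anomaly is \emph{involutive} if for every $r$ there is a local operator $k_r$, with values in $\g$ and multilinear in the parameters, such that
\[
 \Delta_x(\lambda_1,\dots,\lambda_r)=\Delta_x\bigl(k_r(x;\lambda_1,\dots,\lambda_r)\bigr).
\]
We take $k_1=\id$.
\end{definition}

Call a local object \emph{trivial} if it is obtained by applying a local linear differential operator to $\cC(x)$, followed by integration over $\Sigma$ in the case of a functional. After integration by parts, a trivial functional has the form $\langle\cC,\kappa\rangle$ with $\kappa$ local.

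\begin{lemma}\label{lem:structure}
The expression $\rho(\lambda)\cC$ is trivial. There is a local antisymmetric bilinear operator $T_x$ on $\g$ such that $[Y(\lambda),Y(\mu)]-Y(T_x(\lambda,\mu))$ is trivial.
\end{lemma}

\begin{proof}
The vector field $\widehat Q=Q+\D_f\partial_z$ squares to zero. Apply $Q$ to a monomial containing a field of negative degree, and then set all such fields to zero. The result vanishes unless the monomial has exactly one such factor, which is a jet of $b$. In that case the result is linear in the jets of $\cC$.

The first claim is therefore the part of $Q^2b=0$ linear in $c$. The second is the part of $\widehat Q^2x=\widehat Q^2z=0$ quadratic in $c$, with $T$ read off from the term of $Qc$ quadratic in $c$.
\end{proof}

\subsection{AKSZ integration and edge fields}
Let $I=[0,1]$. A degree-zero map $T[1]I\to\cF$ is a pair $(x(t),\lambda(t)\,dt)$. The \emph{transversal Euler--Lagrange locus} $\EL$ is cut out by the $dt$-component of the equation for a differential graded map:
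\begin{equation}\label{eq:evol}
 \dot x=\rho_x(\lambda).
\end{equation}
The other component, $\cC(x)=0$, is not imposed. With $x=x(0)$, the transgressed difference is
\[
 W(x;\lambda):=[\T\D_f]_{\EL}=\int_0^1\Delta_{x(t)}(\lambda(t))\,dt .
\]
Paths are piecewise smooth in $t$. For a general field theory \eqref{eq:evol} need not be well posed, so until Section \ref{sec:AKSZ} we solve it as a formal series in $\lambda$.

\begin{definition}
A \emph{Chen series} (cf.\ \cite{Chen}) is a formal sum
\[
 A(x;\lambda)=\sum_{r\geq1}\int_{0<t_1<\dots<t_r<1}A_r(x;\lambda(t_1),\dots,\lambda(t_r))\,dt_1\cdots dt_r,
\]
where each $A_r$ is local and multilinear in the parameters.
\end{definition}

For instance, $W$ is the Chen series with coefficients $\rho(\lambda_1)\cdots\rho(\lambda_{r-1})\Delta(\lambda_r)$. Chen series are invariant under reparametrisation of $\lambda\,dt$, so they can be evaluated on a concatenation $\lambda*\mu$, in which $\lambda$ comes first.

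A region of a cube defined by inequalities among its coordinates is, up to a null set, a union of ordered simplices. Hence Chen series are closed under products and under substitution into formal local series. For the same reason, the endpoint values of formal solutions of local equations driven by $\lambda(t)$, with conditions at either end of $I$, are given by Chen series.

\begin{definition}
An \emph{edge field} is an element $e\in\g$, identified with a constant path. The \emph{edge functional} is
\[
 \Se(x,e)=W(x;e)=\sum_{r\geq1}\frac1{r!}\,\rho(e)^{r-1}\Delta(e).
\]
An \emph{edge map} is a $\g$-valued Chen series $\cE$ with $\cE_1=\id$ and $\cE(x;e)=e$ on constant paths. It defines a surjection $\cI(x,\lambda)=(x,\cE(x;\lambda))$. The theory is \emph{holographic} for $f$ if there is an edge map such that
\[
 [\T\D_f]_{\EL}=\cI^*\Se .
\]
\end{definition}

\begin{definition}
A \emph{counterterm} is a formal series $\Gamma(x,e)$ of local functionals, with $\Gamma(x,0)=0$, for which there is a formal series of local linear operators $B(x,e)=\id+O(e)$ on $\g$ satisfying
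\begin{equation}\label{eq:counter}
 \rho(\varepsilon)\Gamma-\partial_e\Gamma[B\varepsilon]+\Delta(\varepsilon)=0\qquad\text{for all }\varepsilon\in\g .
\end{equation}
\end{definition}

In the situation of Remark \ref{rem:anomaly}, this says that the classical action plus $\Gamma$ is invariant off shell when the edge field transforms by $\delta_\varepsilon e=-B\varepsilon$.

\section{Holographic counterparts of general theories}

\subsection{The criterion}
The proof below extends to open algebras the formula for the derivative of the exponential and the differential equation of Magnus \cite{Mag}.

\begin{theorem}\label{thm:criterion}
For any theory and any polarising functional $f$, the following are equivalent:
\begin{enumerate}
\item[(a)] the theory is holographic for $f$;
\item[(b)] a counterterm exists;
\item[(c)] the anomaly is involutive.
\end{enumerate}
In this case $\Se$ is a counterterm. Moreover, every counterterm $\Gamma$ satisfies $\Gamma(x,\varphi_x(e))=\Se(x,e)$ for a formal local substitution $\varphi_x(e)=e+O(e^2)$.
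\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Consider the path $(\tau\varepsilon)*e$. Additivity of the integral gives
\[
 W(x;(\tau\varepsilon)*e)=\Se+\tau\bigl(\Delta(\varepsilon)+\rho(\varepsilon)\Se\bigr)+O(\tau^2).
\]
On the other hand, $\cE(x;(\tau\varepsilon)*e)=e+\tau B\varepsilon+O(\tau^2)$, where
\[
 B\varepsilon=\sum_{r\geq1}\frac{\cE_r(x;\varepsilon,e,\dots,e)}{(r-1)!}.
\]
The terms linear in $\tau$ in $W=\cI^*\Se$ give \eqref{eq:counter} for $\Gamma=\Se$.

(b)$\Rightarrow$(c). Put $Z(\varepsilon)=\rho(\varepsilon)-(B\varepsilon)\cdot\partial_e$, so that $Z(\varepsilon)\Gamma=-\Delta(\varepsilon)$. At $e=0$ this gives $\partial_e\Gamma(x,0)=\Delta_x$. The iterated commutator of $Z(\lambda_1),\dots,Z(\lambda_r)$ has the form
\[
 Z_r=\rho(\lambda_1,\dots,\lambda_r)-m_r(x,e;\lambda_1,\dots,\lambda_r)\cdot\partial_e .
\]
The higher anomalies obey the recursion
\[
 \Delta(\lambda_1,\dots,\lambda_r)=\rho(\lambda_1)\Delta(\lambda_2,\dots,\lambda_r)-\rho(\lambda_2,\dots,\lambda_r)\Delta(\lambda_1),
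\]
so induction gives $Z_r\Gamma=-\Delta(\lambda_1,\dots,\lambda_r)$. Now set $e=0$. The derivative of $\Gamma$ in $x$ vanishes there, and we obtain Definition \ref{def:inv} with $k_r=m_r|_{e=0}$.

(c)$\Rightarrow$(b). Let $A=Y(e)$, so that $\exp(A)z=z+\Se$. On functions of $x$, the operator $\exp(A)$ acts by evaluation at $x_1=\exp(\rho(e))x$. We have the formal identities
\begin{align*}
 \partial_e\exp(A)[\nu]&=\exp(A)\sum_{r\geq0}\frac{(-\ad_A)^r}{(r+1)!}\,Y(\nu),\\
 Y(\varepsilon)\exp(A)&=\exp(A)\sum_{r\geq0}\frac{(-\ad_A)^r}{r!}\,Y(\varepsilon).
\end{align*}
Apply both to $z$ and use involutivity. This gives
\[
 \partial_e\Se[\nu]=\Delta_{x_1}(K\nu),\qquad \Delta(\varepsilon)+\rho(\varepsilon)\Se=\Delta_{x_1}(L\varepsilon),
\]
where
\[
 K=\sum_{r\geq0}\frac{(-1)^r}{(r+1)!}\,k_{r+1}(x_1;e,\dots,e,\cdot),\qquad
 L=\sum_{r\geq0}\frac{(-1)^r}{r!}\,k_{r+1}(x_1;e,\dots,e,\cdot).
\]
Since $K=\id+O(e)$, it has a formal inverse with local coefficients. Thus $\Se$ satisfies \eqref{eq:counter} with $B=K^{-1}L$.

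(b)$\Rightarrow$(a), and uniqueness. Along a solution of \eqref{eq:evol}, solve
\begin{equation}\label{eq:magnus}
 \dot e=-B(x(t),e)\lambda(t),\qquad e(1)=0 .
\end{equation}
Then $\cE'(x;\lambda):=e(0)$ is a Chen series with first coefficient $\id$. By \eqref{eq:counter},
\[
 \frac{d}{dt}\Gamma(x(t),e(t))=-\Delta_{x(t)}(\lambda(t)),
\]
and hence $W(x;\lambda)=\Gamma(x,\cE'(x;\lambda))$. On constant paths this reads $\Se(x,e)=\Gamma(x,\varphi_x(e))$, with $\varphi_x(e):=\cE'(x;e)=e+O(e^2)$. The series $\varphi_x$ has a formal local inverse, and $\cE=\varphi_x^{-1}\circ\cE'$ is the required edge map.
\end{proof}

\begin{remark}
For Chern--Simons and BF theory, with the polarising functionals used in \eqref{eq:MSW} and its BF analogue, one has $[Y(\lambda),Y(\mu)]=Y([\lambda,\mu])$, so (c) holds. In general (c) requires neither that the $\rho(\lambda)$ close nor that the Wess--Zumino consistency condition hold off shell.
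\end{remark}

\subsection{Stabilisation}
\begin{definition}
The \emph{stabilisation} of a theory is obtained by adjoining fields $\kappa,\kappa'$ of degrees $1,2$, together with their conjugate momenta. Both $\kappa$ and $\kappa'$ take values in the dual of the bundle of $b$, twisted by densities. On the new summand, $\alpha$ is the tautological one-form, $Q$ is the cotangent lift of $Q\kappa=\kappa'$, and $S=\iota_Q\alpha$.
\end{definition}

The new summand is contractible, so the cohomology of $Q$ is unchanged.

\begin{theorem}\label{thm:stable}
For every theory and every $f$, the stabilisation is holographic for the polarising functional $f-\langle b,\kappa\rangle$. In particular, in the original theory there are Chen series $e(x;\lambda)$ and $\kappa(x;\lambda)$ such that
\begin{equation}\label{eq:doubled}
 W(x;\lambda)=\Se(x,e)+\int_0^1\bigl\langle\cC\bigl(\exp(u\rho(e))x\bigr),\kappa\bigr\rangle\,du .
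\end{equation}
\end{theorem}

\begin{proof}
The new difference is $\D_f+Q\langle b,\kappa\rangle$. The gauge parameters are now pairs $(\lambda,\kappa)$, and
\[
 Y(\lambda,\kappa)=Y(\lambda)+\langle\cC,\kappa\rangle\,\partial_z .
\]
We claim that every iterated commutator of these vector fields has the form $Y(k)+V$, with $k$ local and $V$ trivial. This holds for a single vector field. For the inductive step, Lemma \ref{lem:structure} gives
\[
 [Y(\lambda),Y(k)]=Y\bigl(T(\lambda,k)+\rho(\lambda)k\bigr)+\text{trivial}.
\]
The derivative of any local object along a trivial vector field is trivial. By Lemma \ref{lem:structure}, so is the derivative of a trivial object along $\rho(\lambda)$ or $\rho(k)$. Hence $[Y(\lambda),V]$ and $[\langle\cC,\kappa\rangle\partial_z,\,Y(k)+V]$ are trivial, which proves the claim.

Every higher anomaly is therefore of the form $\Delta(k)+\langle\cC,\tilde\kappa\rangle$ with $k$ and $\tilde\kappa$ local. This is the new anomaly evaluated on $(k,\tilde\kappa)$, so Theorem \ref{thm:criterion} applies. Restricting to paths with $\kappa(t)=0$ gives \eqref{eq:doubled}.
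\end{proof}

\begin{remark}
Suppose that $\cC(x)=0$. The formal flows preserve this condition by Lemma \ref{lem:structure}, so the last term of \eqref{eq:doubled} vanishes. Moreover, along these flows $\rho(\lambda_1,\dots,\lambda_r)=\rho(k_r)$ for the operators just constructed. The computation in (c)$\Rightarrow$(b), applied to $x$ in place of $z$, then shows that $\exp(\rho(e(t)))x(t)$ is constant along \eqref{eq:magnus}. Thus the endpoint $x(1)$ depends only on $x$ and $\cE'$, and the edge field and the original path have the same endpoint. On shell, $e$ plays the role of the logarithm of the holonomy.
\end{remark}

One might hope that a better choice of $f$ always makes the extra ghosts unnecessary. The following result, proved in Appendix \ref{app}, rules this out.

\begin{theorem}\label{thm:no}
There is a theory, with $\Sigma$ a point and two first-class constraints on an open subset of $\mathbb R^8$, which is not holographic for any polarising functional.
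\end{theorem}

\section{Polarised theories}

\subsection{Generalities}
\begin{definition}
A theory is \emph{polarised} by $f$ if $x=(q,p)$, where $p$ ranges over all sections of the density-twisted dual of the bundle of $q$, and
\[
 \alpha+\delta f=\langle p,\delta q\rangle+\sum_{j\geq1}\langle b_j,\delta c_j\rangle .
\]
Here $c_j$ and $b_j$ are the fields of degree $j$ and $-j$. Let $H_x(c)$ be the restriction of $S$ to $b_j=0$, $j\geq1$. The polarisation is \emph{invariant} if $H$ is affine in $p$.
\end{definition}

We fix signs so that $\rho(\lambda)=\{\cdot,H(\lambda)\}$ with $\{q,p\}=1$. Writing $\sP=\langle p,\delta/\delta p\rangle$, we have $\Delta=(1-\sP)H$. The part of the master equation quadratic in $c$ reads
\begin{equation}\label{eq:firstclass}
 \rho(\lambda)H(\mu)=H(T_x(\lambda,\mu)),
\end{equation}
where $T$ is, up to sign, the coefficient of $bcc$ in $S$.

\begin{lemma}\label{lem:higher}
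In a polarised theory,
\[
 \Delta(\lambda_1,\dots,\lambda_r)=(1-\sP)\,\rho(\lambda_1)\cdots\rho(\lambda_{r-1})H(\lambda_r).
\]
\end{lemma}

\begin{proof}
For a local functional $F$, put $Y_F=\{\cdot,F\}+(F-\sP F)\partial_z$. The Jacobi identity and the relation
\[
 \sP\{G,F\}=\{\sP G,F\}+\{G,\sP F\}-\{G,F\}
\]
give $[Y_F,Y_G]=Y_{\{G,F\}}$. Since $Y(\lambda)=Y_{H(\lambda)}$, the claim follows by induction.
\end{proof}

Now solve \eqref{eq:evol} on an interval $[t_0,t_1]$, with $q(t_0)=q$ and $p(t_1)=\bar p$. There is a unique formal solution. Up to sign, the Hamilton--Jacobi action of \cite{CMW1} is
\[
 \HJ(q,\bar p;\lambda)=\langle\bar p,q(t_1)\rangle+\int_{t_0}^{t_1}\Delta_{x(t)}(\lambda(t))\,dt .
\]
At $\bar p=0$ it is the transgressed difference on the locus $p(t_1)=0$. The next lemma is an integrated form of the gauge invariance proved in \cite{CMW1}.

\begin{lemma}\label{lem:var}
Let $U(t)$ be the operator on $\g$ solving $\dot U=U\circ T_{x(t)}(\lambda(t),\cdot)$ with $U(t_0)=\id$. Then
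\[
 \delta\HJ=\langle p(t_0),\delta q\rangle+\langle\delta\bar p,q(t_1)\rangle+H_{x(t_0)}\Bigl(\int_{t_0}^{t_1}U(t)\,\delta\lambda(t)\,dt\Bigr).
\]
\end{lemma}

\begin{proof}
On solutions, $\Delta(\lambda)=H(\lambda)-\langle p,\dot q\rangle$. Vary, integrate by parts and use Hamilton's equations. This gives the two boundary terms and $\int H_{x(t)}(\delta\lambda(t))\,dt$. By \eqref{eq:firstclass}, $H_{x(t)}\circ U(t)^{-1}$ is independent of $t$, so $H_{x(t)}=H_{x(t_0)}\circ U(t)$.
\end{proof}

\subsection{Reduction to edge fields}
\begin{theorem}\label{thm:HJ}
For every polarised theory there is an edge map $\cE(q,\bar p;\lambda)$ such that
\[
 \HJ(q,\bar p;\lambda)=\HJ\bigl(q,\bar p;\cE(q,\bar p;\lambda)\bigr).
\]
If the polarisation is invariant, then the theory is holographic for $f$, and $\Se$ depends only on $q$ and $e$.
\end{theorem}

\begin{proof}
We use a deformation argument in the style of Moser \cite{Mos}. It is convenient to allow a reference path $\lambda^0$, which is zero in this proof. For $s\in[0,1]$, define a path on $[-1,1]$ by
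\[
 \lambda_s(t)=\begin{cases} e(s),& -1\leq t<0,\\ (1-s)\lambda(t)+s\lambda^0(t),& 0\leq t\leq1.\end{cases}
\]
Let $U$ be the operator of Lemma \ref{lem:var} for $\lambda_s$, and put $K=\int_{-1}^0U(t)\,dt$. That lemma gives
\[
 \frac{d}{ds}\HJ(q,\bar p;\lambda_s)=H_{x(-1)}\Bigl(K\frac{de}{ds}-\int_0^1U(t)(\lambda-\lambda^0)(t)\,dt\Bigr).
\]
Consequently, if
\begin{equation}\label{eq:moser}
 \frac{de}{ds}=K^{-1}\int_0^1U(t)(\lambda-\lambda^0)(t)\,dt,\qquad e(0)=0,
\end{equation}
then
\begin{equation}\label{eq:result}
 \HJ(q,\bar p;\lambda)=\HJ(q,\bar p;e(1)*\lambda^0).
\end{equation}

Take $\lambda^0=0$. The term of order $r$ in $\lambda$ on the right of \eqref{eq:moser} involves only terms of $e$ of order less than $r$. So there is a unique formal solution. At each order it is polynomial in $s$, and $\cE:=e(1)$ is a Chen series with $\cE_1=\id$.

If $\lambda$ is constant, then $e(s)=s\lambda$ solves \eqref{eq:moser}. Indeed, $T(\lambda,\lambda)=0$ gives $U(t)\lambda=\lambda$ and $K\lambda=\lambda$. Thus $\cE$ is an edge map, and \eqref{eq:result} is the first assertion.

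Suppose now that $H$ is affine in $p$. Then $\Delta=H|_{p=0}$, and neither $\Delta$ nor the equation for $q$ involves $p$. The functional $F=\rho(\lambda_1)\cdots\rho(\lambda_{r-1})H(\lambda_r)$ is affine in $p$, being an iterated Poisson bracket of such functionals. By \eqref{eq:firstclass},
\[
 \rho(\lambda)\bigl(H(k)\bigr)=H\bigl(T(\lambda,k)+\rho(\lambda)k\bigr)
\]
for every local $k$, so by induction $F=H_x(k(x))$ with $k$ local. Lemma \ref{lem:higher} gives
\[
 \Delta(\lambda_1,\dots,\lambda_r)=F|_{p=0}=\Delta\bigl(k(q,0)\bigr).
\]
The anomaly is involutive, and Theorem \ref{thm:criterion} applies.
\end{proof}

\subsection{General relativity}
Consider the BFV theory built on the ADM constraints with zero cosmological constant (see \cite{CS}). Polarise it with $q$ the metric $h$ and $p$ its momentum $\pi$. The gauge parameters are a lapse $N$ and a shift $\xi$, with constraints
\[
 H(N)=\int_\Sigma N\Bigl(\frac{\pi^{ij}\pi_{ij}-\frac12(\operatorname{tr}\pi)^2}{\sqrt h}-\sqrt h\,R\Bigr),\qquad
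 D(\xi)=\int_\Sigma\pi^{ij}(\mathcal L_\xi h)_{ij}.
\]

\begin{proposition}\label{prop:GR}
On the three-torus, general relativity is not holographic in this polarisation, and its anomaly has no counterterm.
\end{proposition}

\begin{proof}
Let $h$ be the standard flat metric, and let $\pi=\phi\,\mathrm{diag}(-1,-1,-4)$, where $\phi$ is a nonconstant function of the first coordinate. We have $\Delta(\xi)=0$ because $D$ is linear in $\pi$. We also have $\Delta(N)=0$ at this point $x$, because the kinetic and curvature terms vanish separately. If the anomaly were involutive, all higher anomalies would vanish at $x$.

The Dirac algebra gives $\rho(1)H(N)=\pm D(\operatorname{grad}_hN)$, and $\rho(1)D(\xi)=0$ for fixed $\xi$. Hence
\[
 \rho(1)\rho(1)H(N)=\pm D(\zeta),\qquad \zeta^i=\bigl(\rho(1)h^{ij}\bigr)\partial_jN .
\]
This is quadratic in $\pi$, so Lemma \ref{lem:higher} gives $\Delta(1,1,N)=\mp D(\zeta)$. At $x$ we have $\rho(1)h=2\phi\,\mathrm{diag}(2,2,-1)$. Taking $N=\phi^2$, we find $\zeta=-8\phi^2\phi'\,\partial_1$ and
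\[
 D(\zeta)=2\int_\Sigma\phi'\zeta^1=-16\int_\Sigma(\phi\phi')^2\neq0 .
\]
Theorem \ref{thm:criterion} concludes the proof.
\end{proof}

\begin{remark}
Here $T$ is independent of $\pi$, so $\Delta(\lambda,\mu)=\Delta(T(\lambda,\mu))$ holds off shell. The Wess--Zumino consistency condition is thus not sufficient for an open algebra. Theorem \ref{thm:stable} and the first part of Theorem \ref{thm:HJ} do apply to general relativity, and provide its formal edge functionals.
\end{remark}

\section{AKSZ theories}\label{sec:AKSZ}

\subsection{Weights and polarisations}
Let $\dim\Sigma=n\geq1$. Consider the AKSZ theory whose target is a nonnegatively graded symplectic manifold of degree $n$ with Hamiltonian $\Theta$. In Darboux coordinates the target is modelled on a graded vector space $\bigoplus_{k=0}^nV_k$, and
\[
 S=\int_\Sigma\tfrac12\langle\Phi,d\Phi\rangle+\Theta(\Phi).
\]
The fields of degree zero and the gauge parameters have components
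\[
 x_k\in\Omega^k(\Sigma,V_k),\qquad \lambda_k\in\Omega^k(\Sigma,V_{k+1}).
\]
Give $x_k$ and $\lambda_k$ weight $k$, and $d\lambda_k$ weight $k+1$. An expression has \emph{weight at most $k$} if it is a polynomial of weighted degree at most $k$ in the quantities of positive weight. Its coefficients may depend smoothly on the point $\sigma\in\Sigma$ and on the quantities of weight zero. Since $\Theta(\Phi)$ is built from wedge products, the following holds:
\begin{enumerate}
\item[(W)] The $k$-form component of $\rho_x(\lambda)$ has weight at most $k$ in $x,\lambda,d\lambda$. The $k$-form component of $T_x(\lambda,\mu)$ has weight at most $k$ in $x,\lambda,\mu$, and contains no derivatives.
\end{enumerate}

\begin{remark}
Global Darboux coordinates are not essential. Given a smooth map $X$ from $\Sigma$ to the body of the target, choose a smooth family of Darboux charts centred at the points $X(\sigma)$. It is obtained from the exponential map of a connection, followed by Moser's argument with the radial homotopy. In these charts the $V_k$ become vector bundles, $d$ becomes a connection, and $\Theta$ acquires a term that is a one-form on $\Sigma$. Property (W) survives, so what follows applies to any target, for fields with $x_0$ near $X$.
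\end{remark}

We let $q$ contain the $x_k$ with $k<n/2$, and $p$ those with $k>n/2$. If $n$ is even, we divide $x_{n/2}$ between $q$ and $p$ by splitting $\Lambda^{n/2}T^*\Sigma\otimes V_{n/2}$ into two Lagrangian subbundles. A complex splitting always exists. When one is used, we complexify the forms of positive degree, in which everything is polynomial. A quadratic $f$ then polarises the theory.

The polarisation is invariant if $n$ is odd, because a product of two momenta has degree greater than $n$. For even $n$ it is invariant if it is \emph{chiral}, meaning that it is induced by a splitting of $\Lambda^{n/2}T^*\Sigma$ into two subbundles isotropic for the wedge product. If $n\equiv2 \pmod 4$, the eigenbundles of a Hodge star always give such a splitting. If $n\equiv0\pmod4$ and $\nu(v)=1$ for a one-form $\nu$ and a vector field $v$, the kernels of $\nu\wedge$ and $\iota_v$ give one.

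\subsection{Local edge functionals}
In the next theorem nothing is formal, and the forms of positive degree need not be small.

\begin{theorem}\label{thm:AKSZ}
Polarise an AKSZ theory as above, and fix $q^0$ and a path $\lambda^0$. Assume either that $\lambda^0=0$, or that the polarisation is invariant and the equation for $x_0$ determined by $(q^0,\lambda^0)$ has a solution on $I$. Then for all $(q,\bar p,\lambda)$ whose components of weight zero are uniformly close to those of $(q^0,\lambda^0)$, there is an edge field $e$ such that
\[
 \HJ(q,\bar p;\lambda)=\HJ(q,\bar p;e*\lambda^0).
\]
The value $e(\sigma)$ depends smoothly on finite jets at $\sigma$ of $q$, $\bar p$ and the path $\lambda$. The right-hand side is a local functional of $(q,\bar p,e)$, polynomial in $de$ and in the forms of positive degree.

For an invariant polarisation and $\bar p=0$, the left-hand side is $[\T\D_f]_{\EL}$. If moreover $\lambda^0=0$, the right-hand side is $\Se(q,e)$, and it satisfies \eqref{eq:counter} with an operator $B$ that does not differentiate $\varepsilon$.
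\end{theorem}

\begin{proof}
We show that \eqref{eq:moser} has an actual solution. We extend the notion of weight to expressions involving multiple time integrals of paths.

\emph{Step 1: the boundary value problem.} Consider \eqref{eq:evol} for the path $\lambda_s$, with $e_0$ small. By (W), the equation for $x_0$ is, at each $\sigma$, an ordinary differential equation involving only quantities of weight zero. Since $\Sigma$ is compact, its solution exists and stays near the reference solution.

For $k\geq1$, once the lower components are known, the equation for $x_k$ is an inhomogeneous linear ordinary differential equation. Its linear part has weight zero. If $k\neq n/2$, a condition is imposed at one end only, so there is a unique solution. If $k=n/2$, the $q$-part is prescribed at one end and the $p$-part at the other. When $\lambda^0=0$, the linear part is small, so this problem is uniquely solvable. In the invariant case it is uniquely solvable because the equation for $q$ does not involve $p$. By induction, $x_k(t)$ has weight at most $k$ in $q,\bar p,\lambda_s,d\lambda_s$.

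After an integration by parts, the density of $\Delta_x(\lambda)$ is algebraic in $x,\lambda,d\lambda$. This proves the assertion about $\HJ(q,\bar p;e*\lambda^0)$.

\emph{Step 2: the transport.} By (W), $U(t)$ solves a linear ordinary differential equation in each fibre. It is block triangular, and its block from $j$-forms to $k$-forms has weight at most $k-j$. The same is true of $K$. The diagonal blocks of $K$ are close to the identity when $e_0$ is small. So $K$ is invertible, and $K^{-1}$ has the same form.

\emph{Step 3: the deformation.} The $k$-form component of the right-hand side of \eqref{eq:moser} now has weight at most $k$ in $q,\bar p,\lambda,\lambda^0,e$ and $d\lambda,d\lambda^0,de$. For $k=0$ we have an ordinary differential equation for $e_0(s)$ at each $\sigma$, with right-hand side $O(\sup|\lambda_0-\lambda^0_0|)$. Its solution exists for $s\in[0,1]$, remains small, and is smooth in $\sigma$.

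For $k\geq1$, the $k$-th equation contains $e_k$ at most linearly. It contains neither $e_j$ with $j>k$ nor $de_j$ with $j\geq k$. Given $e_0,\dots,e_{k-1}$, it is thus a linear ordinary differential equation, solvable on $[0,1]$. Each inductive step uses finitely many derivatives along $\Sigma$. This constructs $e=e(1)$, and \eqref{eq:result} is the required identity.

\emph{Step 4: the invariant case.} Here neither $\Delta$ nor the equation for $q$ involves $p$, so $\HJ(q,0;\lambda)=W(x;\lambda)$ for any initial momentum. Apply Lemma \ref{lem:var} to the constant path $e$ on $[-1,0]$, with $\bar p=0$. It gives
\[
 \partial_e\Se[\nu]=H_{x(-1)}(K\nu),\qquad \delta\Se/\delta q=p(-1).
\]
Since $H$ is affine in $p$,
\[
 H_{x(-1)}(\varepsilon)=\Delta(\varepsilon)+\langle p(-1),\rho(\varepsilon)q\rangle=\Delta(\varepsilon)+\rho(\varepsilon)\Se .
\]
Hence \eqref{eq:counter} holds with $B=K^{-1}$.
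\end{proof}

\begin{example}
For $n=2$ the theory is the Courant sigma model of a Courant algebroid $E\to M$. A complex structure on $\Sigma$ gives a chiral polarisation. The edge fields are an $E$-valued function and a $T^*M$-valued one-form.

If $M$ is a point, we have Chern--Simons theory, and $T$ is the Lie bracket. Then $U(t)=\mathrm{Ad}_{g_t}$, where $g_t^{-1}\dot g_t=\lambda_s(t)$. Equation \eqref{eq:moser} says that the holonomy of $\lambda_s$ is independent of $s$. Thus $\mathrm{Pexp}\int\lambda=\exp(e)\,\mathrm{Pexp}\int\lambda^0$, and the charts of Theorem \ref{thm:AKSZ} are exponential charts for the map $\cI$ in \eqref{eq:MSW}.
\end{example}

\section{Poisson sigma model}

For $n=1$ the edge fields can be described globally. Let $\Sigma=S^1$ and let $(M,\Pi)$ be a Poisson manifold. In the polarisation of \cite[Section 5]{MSW}, $q$ is a loop $X$ in $M$, the gauge parameter is a section $\beta$ of $X^*T^*M$, and
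\[
 \dot X=\Pi^\sharp\beta,\qquad \Delta(\beta)=\oint\langle\beta,\partial_\sigma X\rangle\,d\sigma .
\]
The momentum solves a linear equation and does not enter $\Delta$, so we omit it. In \cite{MSW} the transgression is evaluated on $\EL$ for $\Pi=0$.

Suppose that $M$ is integrable and that its source-simply connected symplectic groupoid $(\cG,\omega)$ is Hausdorff. Denote the source and target maps by $\mathsf s$ and $\mathsf t$. We use two standard facts \cite{CF,CrF}. First, right translation identifies paths in an $\mathsf s$-fibre starting at the unit with solutions of $\dot X=\Pi^\sharp\beta$, via $X=\mathsf t(g)$ and $\dot g=\beta^R$. Second, with a suitable sign convention, $\iota_{\beta^R}\omega=\mathsf t^*\beta$. A point of $\EL$ therefore determines a map $g\colon I\times S^1\to\cG$, and we put $\cI(X,\beta)=g(1,\cdot)$.

\begin{theorem}\label{thm:PSM}
The map $\cI$ is onto the loop space $L\cG$, and
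\[
 [\T\D_f]_{\EL}=\int_{I\times S^1}g^*\omega .
\]
The function $\exp(\frac i\hbar\T\D_f)$ is a pullback along $\cI$ if and only if the integral of $\omega$ over every two-sphere in an $\mathsf s$-fibre lies in $2\pi\hbar\mathbb Z$.
\end{theorem}

\begin{proof}
The formula follows from
\[
 \omega(\partial_tg,\partial_\sigma g)=\langle\beta,\mathsf t_*\partial_\sigma g\rangle=\langle\beta,\partial_\sigma X\rangle .
\]
A compact subset of an $\mathsf s$-fibre has a neighbourhood on which $\mathsf s$ is a product. Hence paths and discs in one fibre extend to nearby fibres, with prescribed boundary values.

Given a loop $g_1$ in $\cG$, cover $S^1$ by finitely many arcs over which $g_1(\sigma)$ is joined to the unit by a smooth family of paths in the $\mathsf s$-fibres. Where two arcs meet, the two paths are homotopic with fixed ends, since the fibre is simply connected. Inserting these homotopies on short arcs glues the families together. So $\cI$ is onto.

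Two maps $g$ with the same image under $\cI$ form a torus, swept out by a circle of loops in $\mathsf s$-fibres. Over each arc of a fine subdivision of $S^1$, fill these loops by a family of discs in the fibres. By Stokes' theorem, the integral of $\omega$ over the torus is a sum of integrals over spheres. Each sphere is formed by the two discs at a subdivision point, and lies in one fibre. This proves that the condition is sufficient.

Conversely, a sphere in $\mathsf s^{-1}(m)$ is homotopic to one swept out by a circle of loops based at the unit $1_m$. This gives a map $g$ whose image under $\cI$ is the constant loop $1_m$, and whose transgression is the period of the sphere. The constant map has the same image and zero transgression. So the condition is necessary.
\end{proof}

\begin{remark}
The holographic counterpart is thus mechanics on $\cG$ with zero Hamiltonian. For $\Pi=0$ we have $\cG=T^*M$ and recover the action $\oint p\,dq$ of \cite{MSW}. For symplectic $M$ we obtain the difference of the symplectic actions of two loops in $M$; compare \cite{CuZ}. The integrality condition is the one found by Crainic and Zhu \cite{CrZ} for the prequantisation of $\cG$. Its relevance to the Poisson sigma model was observed in \cite{BCZ}.
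\end{remark}

\appendix
\section{Proof of Theorem \ref{thm:no}}\label{app}

We choose singular constraints whose anomaly is nontrivial on shell, and recombine them so that their commutators span all directions away from a small set. Involutivity will then force the anomaly to be trivial.

\emph{Step 1: the theory.} On $\mathbb R^8$, with Darboux coordinates $q_j,p_j$, put $I_j=q_jp_j$ and
\begin{gather*}
 h_1=I_1+I_2+I_1^2,\qquad h_2=I_3+I_4,\\
 H_1=h_1,\qquad H_2=m_1h_1+m_2h_2 .
\end{gather*}
Here $m_1,m_2$ are real polynomials of degree at most $10$, to be chosen, with $m_2(0)\neq0$. Work on the open set $m_2\neq0$. Since $\{h_1,h_2\}=0$, we have $\{H_1,H_2\}=T^aH_a$ with $T^a$ smooth. For the appropriate sign,
\[
 S=c^aH_a\pm c^1c^2T^ab_a
\]
solves the master equation, because every product of three ghosts vanishes. Take $\alpha=p\,\delta q+b\,\delta c$. This is the boundary theory of the one-dimensional AKSZ model with this target. Write $\rho_a=\{\cdot,H_a\}$.

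Let $R=\CC[[q,p]]$ and $\mathfrak i=(h_1,h_2)=(H_1,H_2)\subset R$. The initial forms $I_1+I_2$ and $I_3+I_4$ are a regular sequence defining a product of two irreducible quadric cones. Hence $\mathfrak i$ is prime of height two.

Let $f$ be any polarising functional, and let $f_0$ be its ghost-free part. Passing to Taylor series at the origin, the components of the anomaly satisfy
\[
 \Delta_a\equiv-(p\,dq)(\rho_a)-\rho_af_0\pmod{\mathfrak i}.
\]
The $\rho_a$ vanish at the origin, so $\mathfrak j=(\Delta_1,\Delta_2)$ is a proper ideal.

\emph{Step 2: the anomaly is nontrivial.} We claim that
\begin{equation}\label{eq:nontrivial}
 \Delta_1\notin\rho_1(R)+\mathfrak i .
\end{equation}
Since $(p\,dq)(\rho_1)=h_1+I_1^2$, we would otherwise have $I_1^2\in\rho_1(R)+\mathfrak i$. Project onto $\CC[[I_1,\dots,I_4]]$ by discarding all other monomials. This projection is linear over that subring. It annihilates the image of each $\{\cdot,I_j\}$, and hence $\rho_1(R)$. So $I_1^2$ would vanish in
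\[
 \CC[[I_1,\dots,I_4]]/(h_1,h_2)=\CC[[I_1,I_3]],
\]
which is false.

\emph{Step 3: the choice of $m_1,m_2$.} Put $G_j=\rho_1^jH_2$ for $0\leq j\leq9$. Their Hamiltonian vector fields are iterated commutators of $\rho_1$ and $\rho_2$. Let $C=\{h_1=h_2=0\}\subset\CC^8$, and take $y\notin C$ with $dh_1(y)\neq0$.

As $(m_1,m_2)$ ranges over complex polynomials, the $10$-jet of $H_2$ at $y$ is arbitrary. In local coordinates with $\rho_1=\partial_1$, the components of $dG_j(y)$ are the distinct derivatives $\partial_i\partial_1^jH_2(y)$. So the linear map from $(m_1,m_2)$ to the $8\times10$ matrix $(dG_0(y),\dots,dG_9(y))$ is onto. Matrices of rank less than $8$ have codimension three. The critical set of $h_1$ also has codimension three.

Counting dimensions, for $(m_1,m_2)$ outside a proper algebraic subset, the points of $\CC^8\setminus C$ where the $dG_j$ fail to span form a set of dimension at most five. Real points are Zariski dense, so we may fix a real pair with this property and with $m_2(0)\neq0$. This choice is independent of $f$, and it implies:
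\begin{enumerate}
\item[($*$)] If $\fp\neq\mathfrak i$ is a prime of $R$ of height at most two, then each $\partial_i$ is an $R_\fp$-linear combination of iterated commutators of $\rho_1,\rho_2$.
\end{enumerate}
Indeed, $\fp$ does not contain $\mathfrak i$. By flatness, $\fp\cap\CC[q,p]$ has height at most two. Its variety is irreducible, has dimension at least six and is not contained in $C$. Hence some $8\times8$ minor of the above matrix lies outside $\fp$.

\emph{Step 4: the contradiction.} Suppose that the theory is holographic for $f$. By Theorem \ref{thm:criterion}, all higher anomalies lie in $\mathfrak j$. Let $\fp$ be a minimal prime over $\mathfrak j$. It has height at most two by Krull's theorem, and $\fp\neq\mathfrak i$ by \eqref{eq:nontrivial}.

Let $\mathcal L$ be the $R$-module generated by the $Y_a=\rho_a+\Delta_a\partial_z$ and their iterated commutators. It is closed under brackets. The ideal
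\[
 \mathfrak a=\{a\in R: a\partial_z\in\mathcal L\}
\]
is contained in $\mathfrak j$ and is stable under $\rho_1$ and $\rho_2$. By ($*$), the proper ideal $\mathfrak aR_\fp\cap R$ is stable under all the $\partial_i$. Such an ideal is zero, since repeated differentiation turns any nonzero series into a unit. Thus $\mathfrak a=0$.

The $z$-component of an element of $\mathcal L$ is therefore an $R$-linear function of its other components. By ($*$), it is given by a one-form $\vartheta$ with coefficients in the fraction field of $R$. Applying ($*$) to the primes of height one shows that $\vartheta$ has no poles. Since $R$ is normal, its coefficients lie in $R$.

Finally, closure of $\mathcal L$ under brackets gives $d\vartheta=0$. So $\vartheta=du$ for some $u\in R$, and $\Delta_1=\rho_1u$. This contradicts \eqref{eq:nontrivial}. \qed

\begin{thebibliography}{GKPZ}

\bibitem[AKSZ]{AKSZ} M. Alexandrov, M. Kontsevich, A. Schwarz and O. Zaboronsky, \emph{The geometry of the master equation and topological quantum field theory}, Int. J. Mod. Phys. A \textbf{12} (1997), 1405--1430.

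\bibitem[BCZ]{BCZ} F. Bonechi, A. S. Cattaneo and M. Zabzine, \emph{Geometric quantization and non-perturbative Poisson sigma model}, Adv. Theor. Math. Phys. \textbf{10} (2006), 683--712.

\bibitem[CF]{CF} A. S. Cattaneo and G. Felder, \emph{Poisson sigma models and symplectic groupoids}, Progr. Math. \textbf{198} (2001), 61--93.

\bibitem[CMR]{CMR} A. S. Cattaneo, P. Mnev and N. Reshetikhin, \emph{Classical BV theories on manifolds with boundary}, Comm. Math. Phys. \textbf{332} (2014), 535--603.

\bibitem[CMW1]{CMW1} A. S. Cattaneo, P. Mnev and K. Wernli, \emph{Constrained systems, generalized Hamilton--Jacobi actions, and quantization}, arXiv:2012.13270.

\bibitem[CMW2]{CMW2} A. S. Cattaneo, P. Mnev and K. Wernli, \emph{Quantum Chern--Simons theories on cylinders: BV-BFV partition functions}, arXiv:2012.13983.

\bibitem[CS]{CS} A. S. Cattaneo and M. Schiavina, \emph{BV-BFV approach to general relativity: Einstein--Hilbert action}, J. Math. Phys. \textbf{57} (2016), 023515.

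\bibitem[Ch]{Chen} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem[CrF]{CrF} M. Crainic and R. L. Fernandes, \emph{Integrability of Poisson brackets}, J. Differential Geom. \textbf{66} (2004), 71--137.

\bibitem[CrZ]{CrZ} M. Crainic and C. Zhu, \emph{Integrability of Jacobi and Poisson structures}, Ann. Inst. Fourier \textbf{57} (2007), 1181--1216.

\bibitem[CuZ]{CuZ} X. Cui and C. Zhu, \emph{A holography theory of Poisson sigma model and deformation quantization}, arXiv:2004.00774.

\bibitem[GKPZ]{GKPZ} J. Gomis, K. Kamimura, J. M. Pons and F. Zamora, \emph{One loop anomalies and Wess--Zumino terms for general gauge theories}, arXiv:hep-th/9509012.

\bibitem[GP]{GP} J. Gomis and J. Par\'is, \emph{Anomalies and Wess--Zumino terms in an extended, regularized field-antifield formalism}, arXiv:hep-th/9401161.

\bibitem[Ma]{Mag} W. Magnus, \emph{On the exponential solution of differential equations for a linear operator}, Comm. Pure Appl. Math. \textbf{7} (1954), 649--673.

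\bibitem[MSW]{MSW} P. Mnev, M. Schiavina and K. Wernli, \emph{Towards holography in the BV-BFV setting}, arXiv:1905.00952.

\bibitem[Mo]{Mos} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem[WZ]{WZ} J. Wess and B. Zumino, \emph{Consequences of anomalous Ward identities}, Phys. Lett. B \textbf{37} (1971), 95--97.

\end{thebibliography}
\end{document}
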